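\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\id}{\operatorname{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Star}{\operatorname{Star}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Fibre products and valuated amalgams]{Weights of tropical fibre products \\ and amalgams of valuated matroids}
\author{Claude}
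\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute all weights of the tropical fibre product of tropical linear spaces along coordinate projections, as Euler characteristics of explicit posets. We prove that any number of valuated matroids with a common restriction have a proper amalgam exactly when these weights are non-negative. For two matroids without valuations this criterion is due to Mineev. We also answer Mineev's question on graph correspondences: no functor extends the graphs of strong maps to all weak lattice maps.
\end{abstract}

\maketitle

\section{Introduction}

An amalgam of matroids $M_1$ on $E_1$ and $M_2$ on $E_2$, with common restriction $N$ on $T=E_1\cap E_2$, is a matroid on $E_1\cup E_2$ restricting to both. By submodularity, its rank function is bounded above by
$$\eta(A)=\rk_{M_1}(A\cap E_1)+\rk_{M_2}(A\cap E_2)-\rk_N(A\cap T).$$
The amalgam is called proper if the bound is attained on every flat. A proper amalgam need not exist. It does when $N$ is modular, and when $T$ is a modular flat of one of the matroids (\cite{Bry}; \cite{Oxley}, Section 11.4).

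On the tropical side, the Bergman fans $B(M_1)$ and $B(M_2)$ project to $B(N)$. The intersection theory of Shaw \cite{Shaw} and Fran\c{c}ois--Rau \cite{FRau} allows one to pull back the diagonal of $B(N)$, which gives the tropical fibre product of Fran\c{c}ois and Hampe \cite{FHampe}. Mineev proved that this cycle is the Bergman fan of the proper amalgam when there is one, and that some weight is negative when there is none (\cite{Mineev}, Theorem 4.1). He obtains the weights by an algorithm which takes one divisor at a time. A related problem was left open at the end of Section 4 of \cite{FRau}: describe in matroid terms the intersection product of two Bergman fans inside a third.

Our first result gives the weights in closed form in both situations. It applies to any number of factors and to all tropical linear spaces, that is, to valuated matroids. Let $L(\mu_i)\subset\rr^{E_i}$, $1\le i\le k$, be tropical linear spaces projecting into $L(\nu)\subset\rr^T$, and let $E=\bigcup E_i$. For $x\in\rr^E$, write $M_x(\mu_i)$ and $M_x(\nu)$ for the initial matroids at the projections of $x$, and put
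\begin{equation}\label{eq:etax}
\eta_x(A)=\sum_{i=1}^k\rk_{M_x(\mu_i)}(A\cap E_i)-(k-1)\rk_{M_x(\nu)}(A\cap T).
\end{equation}

\begin{introthm}[\ref{th:weights}]
At every point $x$, the degree of the star of the tropical fibre product equals
$$1-\chi\big(\{\varnothing\neq A\subseteq E\colon\eta_x(A)\le0\}\big),$$
where $\chi$ is the Euler characteristic of a poset. At an interior point of a maximal cell, this number is the weight of the cell.
\end{introthm}

The definition of a proper amalgam carries over to valuated matroids (Definition \ref{def:proper}), and we show that Mineev's criterion does too.

\begin{introthm}[\ref{th:amalgam}]
Valuated matroids $\mu_1,\ldots,\mu_k$ with a common restriction $\nu$ have a proper amalgam $\mu$ if and only if their tropical fibre product has no negative weights. In that case the fibre product is $L(\mu)$, the valuation $\mu$ is given by an explicit formula, and $\mu$ is the freest amalgam of its rank.
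\end{introthm}

This does not reduce to the theorem for matroids. The underlying matroids may have a proper amalgam when the valuated ones do not (Example \ref{ex:valuation}), and $M_x(\nu)$ is in general not a restriction of $M_x(\mu_i)$. Nevertheless, the two classical sufficient conditions work for all valuations (Corollary \ref{cor:modular}). For Bergman fans we also extend the criterion from restrictions to strong maps, provided that $\eta$ is positive on non-empty sets (Corollary \ref{cor:strong}). Example \ref{ex:limits} shows that this proviso is needed, and that the criterion fails if valuations and strong maps are allowed at the same time.

In search of a universal property of the fibre product, Mineev attached a tropical correspondence to every weak map of lattices of flats. He proved functoriality for covering maps and asked whether it holds in general (\cite{Mineev}, Theorem 5.13 and Question 5.19). The answer is negative, and changing the construction does not help.

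\begin{introthm}[\ref{th:nofunctor}]
No functor from weak lattice maps to tropical correspondences sends every strong map to its graph.
\end{introthm}

Section \ref{sect:prelim} collects the background. In Section \ref{sect:prerank} we attach a balanced fan to any integer set function with increments at most one. These fans are Flag fans in the sense of \cite{Mineev}, and we borrow the cut functions of that paper. Precursors of our weight formula are Mineev's M\"obius formula for graph correspondences (\cite{Mineev}, Theorem 5.12) and Rau's computation of the self-intersection of the diagonal \cite{Rau}. Section \ref{sect:tfp} contains the proofs of the first two theorems, and Section \ref{sect:graphs} that of the third.

\section{Preliminaries}\label{sect:prelim}

\subsection{Matroid theory}
We follow \cite{Oxley}. Ground sets are finite, $e_A\in\rr^E$ is the characteristic vector of $A\subseteq E$, and $x(A)=\sum_{a\in A}x_a$. We order $\rr^E$ coordinatewise, with join $\vee$ and meet $\wedge$. A function on $\rr^S$, $S\subseteq E$, is also regarded as a function on $\rr^E$.

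A \textit{flag} $\varnothing=F_0\subsetneq F_1\subsetneq\ldots\subsetneq F_r=E$ of length $r$ defines the $r$-dimensional cone $\rr e_E+\sum\rr_{\ge0}e_{F_i}$. These cones form a complete unimodular fan. For $\rho\colon2^E\to\zz$ with $\rho(\varnothing)=0$, let $\widehat\rho$ be its Lov\'asz extension: the function linear on these cones with $\widehat\rho(e_A)=\rho(A)$.

A \textit{braid function} is a continuous function $\eta\colon\rr^E\to\rr$ which is affine, with integral gradient, on the chambers of a finite arrangement of hyperplanes $x_a-x_b=c$. Its \textit{germ} at $x$ is the set function $\eta_x$ whose value on $A$ is the derivative of $\eta$ at $x$ in the direction $e_A$. Thus $\eta(x+v)=\eta(x)+\widehat{\eta_x}(v)$ for small $v$, and $\eta_x(E)$ does not depend on $x$.

\begin{definition}[\cite{DW}, \cite{Speyer}]
A \textit{valuated matroid} of rank $r$ on $E$ is a function $\mu\colon\binom Er\to\rr\cup\{\infty\}$, not identically $\infty$, such that for every $x\in\rr^E$ the sets attaining the maximum
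$$g_\mu(x)=\max_B\,\big(x(B)-\mu(B)\big)$$
are the bases of a matroid, the \textit{initial matroid} $M_x(\mu)$. The sets with $\mu(B)<\infty$ are the bases of the \textit{underlying matroid}, which we always assume loopless. The \textit{tropical linear space} $L(\mu)$ is the set of $x$ for which $M_x(\mu)$ has no loops.
\end{definition}

Taking $x=te_B$ with $t$ large shows that $\mu(B)=\sup_x(x(B)-g_\mu(x))$. A loopless matroid $M$ is a valuated matroid with values $0$ and $\infty$. In this case $g_\mu=\widehat{\rk_M}$, and $L(\mu)$ is the \textit{Bergman fan} $B(M)$, formed by the cones of flags of flats. We put $B(M)=0$ if $M$ has a loop. The following facts are standard (\cite{Murota}, \cite{Speyer}, \cite{Frenk}).
\begin{itemize}
\item The function $g_\mu$ is a non-decreasing braid function with germs $\rk_{M_x(\mu)}$. It is submodular: $g_\mu(x)+g_\mu(y)\ge g_\mu(x\vee y)+g_\mu(x\wedge y)$.
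\item With all weights $1$, the set $L(\mu)$ is a connected tropical cycle of dimension $r$, whose star at $x$ is $B(M_x(\mu))$.
\item For $S\subseteq E$, the \textit{restriction} $\mu|_S(B)=\mu(B\cup C)$, where $C$ is a basis of the contraction of the underlying matroid by $S$, is a valuated matroid. It is well defined up to an additive constant, and $L(\mu|_S)$ is the projection of $L(\mu)$ to $\rr^S$.
\end{itemize}
Equalities between restrictions are understood up to additive constants.

\begin{lemma}\label{lemma:bar}
Let $\mu$ be a valuated matroid on $E$.
\begin{enumerate}
\item For every $x\in\rr^E$ there is a least point $\bar x\ge x$ of $L(\mu)$. It satisfies $g_\mu(\bar x)=g_\mu(x)$, and $a$ is a loop of $M_x(\mu)$ if and only if $\bar x_a>x_a$.
\item If $L(\mu)$ projects into $L(\nu)\subset\rr^T$, then for every $x\in\rr^E$ each loop of $M_x(\nu)$ is a loop of $M_x(\mu)$.
\item If $L(\mu')\subseteq L(\mu)$ and the ranks are equal, then $\mu'$ and $\mu$ differ by a constant.
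\end{enumerate}
\end{lemma}
\begin{proof}
Write $g=g_\mu$. The set $\{y\ge x\colon g(y)=g(x)\}$ is compact, because every element lies in a basis. It is closed under $\vee$ by submodularity, so it is an interval $[x,\bar x]$. Hence $a$ is a loop of $M_x(\mu)$ exactly when $\bar x_a>x_a$. Applying this to the point $\bar x$ gives $\bar x\in L(\mu)$. If $x\le y\in L(\mu)$, then $g(y\vee\bar x)\le g(y)+g(\bar x)-g(y\wedge\bar x)=g(y)$, so $y\vee\bar x\le\bar y=y$. This proves (1).

The projection of $\bar x$ is a point of $L(\nu)$ above the projection of $x$, so (2) follows from (1).

For (3), let $x\in L(\mu')$. Every flat of $M_x(\mu')$ is a flat of $M_x(\mu)$, and the ranks agree, so these matroids are equal. Thus $L(\mu')$ is open and closed in $L(\mu)$, the two spaces coincide, and $g_{\mu'}-g_\mu$ is constant on them. By (1) it is constant everywhere.
\end{proof}

For a finite poset $P$, let $\chi(P)$ be the Euler characteristic of its order complex. Then $1-\chi(P)$ is the sum of $(-1)^{|c|}$ over all chains $c$, including the empty one. If $\gamma\colon P\to P$ preserves the order and $\gamma(H)\ge H$ for all $H$, then $P$ is homotopy equivalent to $\gamma(P)$. If moreover $\gamma(P)$ has a lower bound in $P$, then $P$ is contractible (\cite{Bjorner}, Section 10).

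\subsection{Tropical geometry}
Tropical cycles, divisors and push-forwards are as in \cite{ARau}. A cycle is \textit{positive} if it has no negative weights. For a fan $X$ with weights $\omega$, the divisor $\phi\cdot X$ gives a cone $\tau$ of codimension one the weight
\begin{equation}\label{eq:divisor}
\sum_{\sigma\supset\tau}\omega(\sigma)\phi(v_{\sigma/\tau})-\phi_\tau\Big(\sum_{\sigma\supset\tau}\omega(\sigma)v_{\sigma/\tau}\Big).
\end{equation}
Here $v_{\sigma/\tau}\in\sigma$ represents the primitive normal vector, and $\phi_\tau$ is the linear extension of $\phi|_\tau$. Taking divisors commutes with taking stars, and satisfies the projection formula $\phi\cdot\pi_*X=\pi_*(\pi^*\phi\cdot X)$.

Put $\alpha(x)=-\min_ax_a$. If $X$ has dimension $r$ and is invariant under $\rr e_E$, then $\alpha^{r-1}\cdot X$ is a sum of parallel lines, and $\deg X$ is their total weight. The degree does not change if $\alpha$ is replaced by a translate \cite{AHR}. The zero cycle has degree $0$.

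\begin{theorem}[\cite{Fink}, Theorem 6.5]\label{th:Fink}
The positive cycles of degree $1$ invariant under $\rr e_E$ are exactly the tropical linear spaces.
\end{theorem}

\begin{definition}[cf.\ \cite{FHampe}, Definition 3.6]\label{def:tfp}
Let $k\ge2$, let $E_i\cap E_j=T$ for $i\neq j$, and let $E=E_1\cup\ldots\cup E_k\neq\varnothing$. Let $\mu_i$ on $E_i$ and $\nu$ on $T$ be valuated matroids of ranks $r_i$ and $r_0$, such that each $L(\mu_i)$ projects into $L(\nu)$. The \textit{tropical fibre product} $X$ is the pullback of the diagonal along $\prod L(\mu_i)\to L(\nu)^k$. It has dimension $r=\sum_{i\ge1} r_i-(k-1)r_0$.
\end{definition}

Let us spell this out, following Sections 3, 4 and 8 of \cite{FRau}. Identify $\rr^E$ with the subspace of $\prod\rr^{E_i}$ where the $T$-coordinates agree. The cycle $X$ is supported on the set of $x\in\rr^E$ projecting into every $L(\mu_i)$, and its star at such a point is the fibre product of the stars. For Bergman fans $B(M_i)\to B(N)$ it is
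\begin{equation}\label{eq:tfp}
\phi_1\cdots\phi_{(k-1)r_0}\cdot B(M_1\oplus\ldots\oplus M_k),
\end{equation}
where $-\phi_j$ is the Lov\'asz extension of the indicator function of $\{d\ge j\}$, and
$$d(A_1,\ldots,A_k)=\sum_i\rk_N(A_i\cap T)-\rk_N\Big(\bigcup_i A_i\cap T\Big),\qquad A_i\subseteq E_i.$$
The function $d$ is non-decreasing, by submodularity. When $k=2$ and $E_1=E_2=T$, the cycle $X$ is the intersection product of $L(\mu_1)$ and $L(\mu_2)$ in $L(\nu)$.

\section{Prerank fans}\label{sect:prerank}

In this section we extend the construction of the Bergman fan to set functions which need be neither monotone nor submodular.

\begin{definition}
A \textit{prerank function} is a function $\rho\colon2^E\to\zz$ with $\rho(\varnothing)=0$ and $\rho(A\cup a)\le\rho(A)+1$ for all $A$ and $a$. For $F\subsetneq G$ put
$$P_\rho(F,G)=\{H\colon F\subsetneq H\subseteq G,\ \rho(H)\le\rho(F)\},\qquad\delta_\rho(F,G)=1-\chi(P_\rho(F,G)).$$
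The weighted fan $X_\rho$ consists of the cones of the flags of length $r=\rho(E)$, with weights $\prod_{i=1}^r\delta_\rho(F_{i-1},F_i)$. If $r\le0$, we put $X_\rho=0$.
\end{definition}

If $\rho(G)\le\rho(F)$, then $G$ is the greatest element of $P_\rho(F,G)$, and $\delta_\rho(F,G)=0$. Consequently,
\begin{equation}\label{eq:graded}
\text{a flag of non-zero weight satisfies }\rho(F_i)=i\text{ for all }i.
\end{equation}

A \textit{cut} is an upward closed family $U\subset2^E$ containing $E$ but not $\varnothing$. Put $\phi_U=-\widehat{\one_U}$. If $\rho$ is a prerank function, then so is $\rho-\one_U$.

\begin{lemma}\label{lemma:cut}
The fan $X_\rho$ is balanced, and $\phi_U\cdot X_\rho=X_{\rho-\one_U}$ for every cut $U$. Moreover, $\deg X_\rho=\delta_\rho(\varnothing,E)$.
\end{lemma}
\begin{proof}
The claims are clear for $r\le1$, so let $r\ge2$. Take $F\subset G$ with $\rho(G)=\rho(F)+2$. Let $H$ range over the sets between them with $\rho(H)=\rho(F)+1$, and put $w_H=\delta_\rho(F,H)\delta_\rho(H,G)$. We claim that for every cut $U$ containing $G$ but not $F$,
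\begin{equation}\label{eq:key}
\delta_{\rho-\one_U}(F,G)=\delta_\rho(F,G)-\sum_{H\in U}w_H.
\end{equation}
Indeed, $P_{\rho-\one_U}(F,G)$ is obtained from $P_\rho(F,G)$ by adding the sets $H\in U$. Consider a chain whose smallest added set is $H$. Its part below $H$ is an arbitrary chain of $P_\rho(F,H)$. Since all supersets of $H$ are in $U$, its part above $H$ is an arbitrary chain of $P_\rho(H,G)$. Such chains contribute $-w_H$, which proves \eqref{eq:key}.

Take $a\in G\setminus F$, and let $U$ be the cut of all sets containing $a$. As $\rho$ is a prerank function, $P_{\rho-\one_U}(F,G)$ contains $F\cup a$ and is stable under adding $a$. It is therefore contractible, and \eqref{eq:key} gives $\sum_{H\ni a}w_H=\delta_\rho(F,G)$. Hence
\begin{equation}\label{eq:balance}
\sum_Hw_He_H=\delta_\rho(F,G)\,e_G+\Big(\sum_Hw_H-\delta_\rho(F,G)\Big)e_F.
\end{equation}

Let $\tau$ be a flag of length $r-1$. By \eqref{eq:graded}, it can be refined to a flag of non-zero weight only if $\rho$ increases by $2$ at one step $F\subset G$ of $\tau$, and by $1$ at all other steps. The refinements then have weights $ww_H$, where $w$ is the product of $\delta_\rho$ over the other steps. So \eqref{eq:balance} is the balancing condition at $\tau$.

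Now let $U$ be any cut, and substitute \eqref{eq:balance} into \eqref{eq:divisor}. If $\one_U(F)=\one_U(G)$, the weight of $\tau$ in $\phi_U\cdot X_\rho$ is zero. Otherwise it is
$$w\Big(\delta_\rho(F,G)-\sum_{H\in U}w_H\Big)=w\,\delta_{\rho-\one_U}(F,G).$$
This is the weight of $\tau$ in $X_{\rho-\one_U}$, because $\one_U$ is constant on the interval of each other step. All remaining flags have weight zero in $X_{\rho-\one_U}$, by \eqref{eq:graded}.

Finally, $\alpha=\phi_{\{E\}}$. So $\alpha^{r-1}\cdot X_\rho$ is obtained by lowering $\rho(E)$ to $1$, which does not change $P_\rho(\varnothing,E)$.
\end{proof}

\begin{lemma}\label{lemma:closure}
Let $\gamma$ be a closure operator on $2^E$ with $\rho(\gamma A)\le\rho(A)$ for all $A$. Let $F\subsetneq G$, with $G$ closed. Then $\delta_\rho(F,G)$ can be computed from the closed members of $P_\rho(F,G)$, and it vanishes unless $F$ is closed. In particular, a flag of non-zero weight consists of closed sets.
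\end{lemma}
\begin{proof}
The operator $\gamma$ retracts $P_\rho(F,G)$ onto its closed members. If $F$ is not closed, then $\gamma F$ is the least of them. The last claim follows by descending from $E$.
\end{proof}

Applying this to the closure operator of a matroid gives $X_{\rk_M}=B(M)$. For the free matroid this is $\rr^E$. So Lemma \ref{lemma:cut} yields, for any prerank function $\rho$,
\begin{equation}\label{eq:product}
X_\rho=\phi_{U_1}\cdots\phi_{U_{|E|-r}}\cdot\rr^E,\qquad U_j=\{A\colon|A|-\rho(A)\ge j\}.
\end{equation}

\begin{theorem}\label{th:envelope}
Let $\rho$ be a prerank function which is positive on non-empty sets, and let $\zeta(A)=\min_{F\supseteq A}\rho(F)$. Then $X_\rho$ is positive if and only if $\zeta$ is the rank function of a matroid $M$. In that case $X_\rho=B(M)$.
\end{theorem}
\begin{proof}
Suppose that $\zeta=\rk_M$. If $F$ is a flat and $G\supsetneq F$, then $\rho(G)\ge\zeta(G)>\zeta(F)$, so $\rho(F)=\zeta(F)$. Therefore $\rho(\cl_MA)=\zeta(A)\le\rho(A)$, and Lemma \ref{lemma:closure} gives $X_\rho=B(M)$.

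Suppose that $X_\rho$ is positive. Its degree is $1$, since $P_\rho(\varnothing,E)$ is empty. By Theorem \ref{th:Fink} it is a Bergman fan $B(M)$. By \eqref{eq:graded}, $\rho=\rk_M$ on flats, so $\zeta\le\rk_M$.

Given $A$, take a maximal $F\supseteq A$ with $\rho(F)=\zeta(A)$. It suffices to show that $F$ is a flat, since then $\zeta(A)=\rk_MF\ge\rk_MA$. We may assume $F\neq\varnothing,E$. Both $P_\rho(\varnothing,F)$ and $P_\rho(F,E)$ are empty. So the prerank functions $\rho$ on $2^F$ and $\rho(F\cup\cdot)-\rho(F)$ on $2^{E\setminus F}$ have fans of degree $1$, and each has a flag of non-zero weight. Concatenating these gives a flag through $F$ of non-zero weight in $X_\rho$.
\end{proof}

We now pass from fans to polyhedral cycles. A \textit{cut function} is a non-increasing braid function $\phi$ with $\phi(x+te_E)=\phi(x)-t$. Equivalently, each of its germs is $-\one_U$ for some cut $U$. The functions $\phi_U$ are examples.

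\begin{lemma}\label{lemma:glue}
Let $\eta$ be a braid function whose germs are prerank functions. There is a unique cycle $X_\eta$ whose star at every $x$ is $X_{\eta_x}$. For every cut function $\phi$ we have $\phi\cdot X_\eta=X_{\eta+\phi}$. Also, $X_{g_\mu}=L(\mu)$.
\end{lemma}
\begin{proof}
In the notation of \eqref{eq:product}, $\widehat\rho(x)=x(E)+\sum_j\phi_{U_j}(x)$. Take the star of \eqref{eq:product} at $v$, and apply Lemma \ref{lemma:cut} to the germs of the $\phi_{U_j}$. This gives $\Star_{X_\rho}(v)=X_{(\widehat\rho)_v}$.

For $\rho=\eta_x$ and small $v$ we have $(\widehat\rho)_v=\eta_{x+v}$. So the cycles $x+X_{\eta_x}$, restricted to small neighbourhoods of the points $x$, agree on overlaps. They glue to a cycle with finitely many cells, because $\eta_x$ depends only on the cell of the arrangement containing $x$. The two equalities are checked on stars.
\end{proof}

\section{Tropical fibre product}\label{sect:tfp}

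Throughout this section we keep the notation of Definition \ref{def:tfp} and put
$$\eta=g_{\mu_1}+\ldots+g_{\mu_k}-(k-1)g_\nu.$$
This is a braid function on $\rr^E$ with germs \eqref{eq:etax}. The underlying matroids of $\mu_i$ and $\nu$ are denoted by $M_i$ and $N$. When the valuations are trivial, we write $\eta(A)$ for $\eta(e_A)$.

\subsection{Weights}

\begin{theorem}\label{th:weights}
The germs of $\eta$ are prerank functions, and the tropical fibre product $X$ equals $X_\eta$. Hence for every $x\in\rr^E$
$$\deg\Star_X(x)=1-\chi\big(\{\varnothing\neq A\subseteq E\colon\eta_x(A)\le0\}\big).$$
If $x$ is an interior point of a maximal cell, this is the weight of the cell. For Bergman fans, the weight of the cone of a flag $F_0\subset\ldots\subset F_r$ is
$$\prod_{i=1}^r\Big(1-\chi\big(\{H\colon F_{i-1}\subsetneq H\subseteq F_i,\ \eta(H)\le\eta(F_{i-1})\}\big)\Big).$$
\end{theorem}
\begin{proof}
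Fix $x$. Write $\rk_i$ and $\rk_0$ for the rank functions of $M_x(\mu_i)$ and $M_x(\nu)$. Lemma \ref{lemma:bar}(2), applied at $x+\varepsilon e_A$, gives
\begin{equation}\label{eq:strong}
\rk_i(A\cup a)-\rk_i(A)\le\rk_0((A\cap T)\cup a)-\rk_0(A\cap T)
\end{equation}
for $A\subseteq E_i$ and $a\in T\setminus A$. So when an element of $E_i$ is added to a set, the increment of $\eta_x$ is at most that of $\rk_i$. In particular, $\eta_x$ is a prerank function.

Call $F\subseteq E$ \textit{closed} if each $F\cap E_i$ is a flat of $M_x(\mu_i)$. By the same bound on increments, the corresponding closure operator does not increase $\eta_x$. If some $M_x(\mu_i)$ has a loop, then $\varnothing$ is not closed, and $X_{\eta_x}=0=\Star_X(x)$ by Lemma \ref{lemma:closure}.

Otherwise, by \eqref{eq:tfp} and Lemma \ref{lemma:cut}, the star of $X$ at $x$ is $X_\rho$, where $\rho$ is the prerank function
$$\rho(A_1,\ldots,A_k)=\sum_i\big(\rk_i(A_i)-\rk_0(A_i\cap T)\big)+\rk_0(Y),\qquad Y=\bigcup_iA_i\cap T,$$
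on the disjoint union of the $E_i$. Consider the closure operator $(A_i)\mapsto(A_i\cup Y)$. By \eqref{eq:strong} it does not increase $\rho$. The sets it fixes correspond to the subsets of $E$, and $\rho=\eta_x$ on them. Lemma \ref{lemma:closure} identifies $X_\rho$ with $X_{\eta_x}$. Thus $X=X_\eta$.

The degree is given by Lemma \ref{lemma:cut}. At an interior point of a maximal cell, the star is the weight of the cell times the linear span of the cone of a flag. This span is a Bergman fan, so it has degree $1$. The last formula is the definition of $X_{\eta_0}$.
\end{proof}

Combining this with Theorem \ref{th:envelope}, we obtain a criterion for strong maps.

\begin{corollary}\label{cor:strong}
Let the Bergman fans $B(M_i)$ project into $B(N)$, and suppose that $\eta(A)>0$ for all $A\neq\varnothing$. Then $X$ is positive if and only if $\zeta(A)=\min_{F\supseteq A}\eta(F)$ is the rank function of a matroid. In that case $X$ is the Bergman fan of this matroid.
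\end{corollary}

If $M_i|_T=N$ for all $i$, then $\eta(A)\ge\rk_{M_i}(A\cap E_i)$, so the hypothesis holds. For $k=2$, the function $\zeta$ is then a rank function exactly when the proper amalgam exists (\cite{Oxley}, Propositions 11.4.2 and 11.4.3). This recovers Mineev's theorem.

\begin{example}\label{ex:integers}
Every non-zero integer occurs as a weight, already for two matroids with a common restriction. Let $N=U_{3,2m}$, $m\ge2$, and split $T$ into pairs $P_1,\ldots,P_m$. Let $M_1$ and $M_2$ be obtained by adding a point $a$, respectively $b$, which lies on the $m$ lines $P_j$ and on no other line of $N$. Consider the flag $\varnothing\subset\{a\}\subset\{a,b\}\subset E$. Its first two posets are empty, and the third is the antichain of the sets $P_j\cup\{a,b\}$. So its weight is $1-m$. Taking the direct sum with the example for $m=2$, and concatenating flags, gives the weight $m-1$.
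\end{example}

\subsection{Valuated amalgams}
In this subsection we assume that $\mu_i|_T=\nu$ for all $i$.

\begin{definition}\label{def:proper}
An \textit{amalgam} of $\mu_1,\ldots,\mu_k$ is a valuated matroid $\mu$ on $E$ with $\mu|_{E_i}=\mu_i$ for all $i$. It is \textit{proper} if $\eta-g_\mu$ is constant on $L(\mu)$.
\end{definition}

For a matroid $M$, the condition says that $\rk_MF=\eta(F)$ on all flats, which is the usual definition. A proper amalgam has rank $r$, as one sees by moving along $e_E$.

Fix a basis $B_0$ of $N$ and sets $C_i\subseteq E_i\setminus T$ such that $B_0\cup C_i$ is a basis of $M_i$. Put $C=\bigcup C_i$. The set $B_0\cup C$ has $r$ elements and spans every amalgam, so it is a basis of every amalgam of rank $r$.

We will add the elements outside $T\cup C$ one at a time. As observed by Shaw for matroids \cite{Shaw}, such an extension is a tropical modification. We need this fact in the following form.

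\begin{lemma}\label{lemma:one}
Let $\lambda$ be a valuated matroid on $S$, let $a\in S$ not be a coloop of its underlying matroid, and let $\lambda'$ be the restriction of $\lambda$ to the sets avoiding $a$. There is a non-decreasing function $f$ on $\rr^{S\setminus a}$, with $f(x+te_{S\setminus a})=f(x)+t$, such that:
\begin{enumerate}
\item $g_\lambda=g_{\lambda'}+\max(0,x_a-f)$, and $-\min(x_a,f)$ is a cut function;
\item $a$ is a loop of $M_x(\lambda)$ if and only if $x_a<f(x)$;
\item the fibre of $L(\lambda)$ over $x\in L(\lambda')$ is either $\{f(x)\}$ or $[f(x),\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $f(x)=g_{\lambda'}(x)-\max_{B\ni a}(x(B\setminus a)-\lambda(B))$. The translation rule, the formula for $g_\lambda$ and (2) are immediate. For $x\le y$ and $s\ll0\ll t$, the submodular inequality
$$g_\lambda(x,t)+g_\lambda(y,s)\ge g_\lambda(y,t)+g_\lambda(x,s)$$
reads $f(y)\ge f(x)$. So the braid function $g_\lambda-g_{\lambda'}-x_a=-\min(x_a,f)$ is a cut function.

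At the point $(x,f(x))$, the bases of the initial matroid include all bases of $M_x(\lambda')$ and a basis containing $a$. At $(x,t)$ with $t>f(x)$, the initial matroid does not depend on $t$. Together with (2), this gives (3).
\end{proof}

\begin{theorem}\label{th:amalgam}
Let $\mu_1,\ldots,\mu_k$ be valuated matroids with common restriction $\nu$, and let $X$ be their tropical fibre product. Then:
\begin{enumerate}
\item\label{deg1} $X$ has degree $1$;
\item\label{exists} if $X$ is positive, then $X=L(\mu)$ for a proper amalgam $\mu$;
\item\label{equal} if $\mu$ is a proper amalgam, then $X=L(\mu)$;
\item\label{free} up to an additive constant, a proper amalgam is given by
$$\mu(B)=\sup_{x\in\rr^E}\big(x(B)-\eta(x)\big),$$
and $\mu\le\lambda$ for every amalgam $\lambda$ of rank $r$ with $\lambda(B_0\cup C)=\mu(B_0\cup C)$.
\end{enumerate}
\end{theorem}
\begin{proof}
List the elements outside $T\cup C$ as $a_1,\ldots,a_m$, and put $E^j=T\cup C\cup\{a_1,\ldots,a_j\}$. Let $\mu_i^j$ be the restriction of $\mu_i$ to the spanning set $E_i\cap E^j$. Let $\eta^j$ and $X^j$ be the function and the fibre product built from the $\mu_i^j$. Up to a constant, $\eta^0=g_\nu+x(C)$. So $X^0=L(\nu)\times\rr^C$, which is a tropical linear space.

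If $a_j\in E_i$, let $f_j$ be the function of Lemma \ref{lemma:one} for $\mu_i^j$ and $a_j$. Then
$$\eta^j=\eta^{j-1}+x_{a_j}-\min(x_{a_j},f_j).$$
By \eqref{eq:product}, the cycle of $\eta^{j-1}+x_{a_j}$ is $X^{j-1}\times\rr$. So Theorem \ref{th:weights} and Lemma \ref{lemma:glue} give
\begin{equation}\label{eq:modification}
X^j=\big(-\min(x_{a_j},f_j)\big)\cdot(X^{j-1}\times\rr).
\end{equation}
This divisor consists of the graph of $f_j$, with the weights of $X^{j-1}$, and of cells parallel to the new axis. Hence $X^j$ pushes forward to $X^{j-1}$.

We first prove Claim \ref{deg1}. The support of $X^j$ projects into $L(\mu_i^j)$, so on it
$$x_{a_j}\ge f_j(x)\ge f_j(0)+\min_{b\in E^{j-1}}x_b.$$
Thus a translate of the function $\alpha$ of $\rr^{E^j}$ agrees on $X^j$ with the pullback of the function $\alpha$ of $\rr^{E^{j-1}}$. The projection formula gives $\deg X^j=\deg X^{j-1}$, and $\deg X^0=1$.

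Next we prove Claim \ref{exists}. By Theorem \ref{th:Fink}, $X=L(\mu)$ for some $\mu$. The support of $X$ projects onto that of $X^0$, hence onto $\rr^{B_0\cup C_i}$. So $L(\mu|_{E_i})$ has dimension at least $r_i$. It lies in $L(\mu_i)$, and Lemma \ref{lemma:bar}(3) gives $\mu|_{E_i}=\mu_i$. At a point $x\in L(\mu)$ we have $X_{\eta_x}=B(M_x(\mu))$. By \eqref{eq:graded}, the germs of $\eta$ and $g_\mu$ agree on the flats of $M_x(\mu)$. So $\eta-g_\mu$ is locally constant on the connected set $L(\mu)$, and $\mu$ is proper.

For the remaining claims, consider any amalgam $\lambda$ of rank $r$, and its restrictions $\lambda^j$ to the sets $E^j$. The elements of $C$ are coloops of $\lambda^0$, so we can add a constant to $\lambda$ to make $g_{\lambda^0}=\eta^0$. This normalization gives $\lambda(B_0\cup C)$ the same value for all $\lambda$. Put $D^j=\eta^j-g_{\lambda^j}$, and let $h_j$ be the function of Lemma \ref{lemma:one} for $\lambda^j$ and $a_j$. Then
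\begin{equation}\label{eq:defect}
D^j-D^{j-1}=\max(0,x_{a_j}-f_j)-\max(0,x_{a_j}-h_j).
\end{equation}
The space $L(\lambda^j)$ projects onto $L(\mu_i^j)$. So Lemmas \ref{lemma:bar}(2) and \ref{lemma:one}(2) give $f_j\le h_j$ everywhere, and therefore
\begin{equation}\label{eq:chain}
0=D^0\le D^1\le\ldots\le D^m=\eta-g_\lambda\quad\text{on }\rr^E.
\end{equation}

To prove Claim \ref{equal}, let $\lambda=\mu$ be proper. We show first that the constant value of $D^m$ on $L(\mu)$ is zero. Each $L(\mu_i^j)$ has dimension $r_i$, so its projection to $\rr^{B_0\cup C_i}$ has finite fibres over generic points. Choose $z\in\rr^{B_0\cup C}$ over which all these fibres are finite. Since $B_0\cup C$ is a basis, there is a point $x\in L(\mu)$ over $z$. By Lemma \ref{lemma:one}(3), finiteness forces $x_{a_j}=f_j(x)$ for all $j$. So \eqref{eq:defect} vanishes at $x$, and $D^m(x)=0$.

By \eqref{eq:chain}, every $D^j$ now vanishes on $L(\mu)$, and hence on its projection $L(\lambda^j)$. Let $y\in L(\lambda^{j-1})$. Evaluating \eqref{eq:defect} at the point $(y,h_j(y))$ of $L(\lambda^j)$ gives $h_j(y)=f_j(y)$. On the other hand, as in \eqref{eq:modification},
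$$L(\lambda^j)=\big(-\min(x_{a_j},h_j)\big)\cdot\big(L(\lambda^{j-1})\times\rr\big).$$
Since $X^0=L(\lambda^0)$, induction gives $X^j=L(\lambda^j)$ for all $j$.

Finally, we prove Claim \ref{free}. We have $g_\mu\le\eta$, with equality on $L(\mu)$. Therefore
$$x(B)-\eta(x)\le x(B)-g_\mu(x)\le\bar x(B)-g_\mu(\bar x)=\bar x(B)-\eta(\bar x).$$
Taking suprema gives the formula for $\mu$. For any normalized amalgam $\lambda$ of rank $r$, we have $g_\lambda\le\eta$ by \eqref{eq:chain}, and hence $\lambda\ge\mu$.
\end{proof}

\begin{example}\label{ex:valuation}
Take $N=U_{3,4}$, with the pairs $P_1,P_2$ of Example \ref{ex:integers}. Let $\mu_1$ be $1$ on $P_1\cup a$ and $P_2\cup a$, and $0$ on the other triples of $T\cup a$. This valuated matroid is realized by a point infinitesimally close to the intersection of two lines. Define $\mu_2$ likewise, with $b$ in place of $a$. The underlying matroids are $U_{3,5}$, and they have the proper amalgam $U_{3,6}$. However, the star of $X$ at the origin is the fan of Example \ref{ex:integers} for $m=2$, which has a weight $-1$. So $\mu_1$ and $\mu_2$ have no proper amalgam.
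\end{example}

Modularity rules out this behaviour. The reason is that it passes to initial matroids (cf.\ \cite{Lucas} on weak maps).

\begin{lemma}\label{lemma:modular}
Let $M$ and $M'$ be loopless matroids of the same rank on the same set, with rank functions $\rk'\le\rk$. If $S$ is a modular flat of $M$, then $\rk'S=\rk S$, and
$$\rk'F+\rk'S=\rk'(F\cap S)+\rk'(F\cup S)$$
for every flat $F$ of $M'$. If $M$ is modular, then so is $M'$.
\end{lemma}
\begin{proof}
Let $n$ be the common rank. If $I$ is independent in $M'$, then it is independent in $M$, and $\cl_MI\subseteq\cl_{M'}I$. So if $\cl_{M'}I$ misses $S$, then $|I|\le n-\rk S$, by modularity of $S$ in $M$.

Working in $M'$, choose a basis $I_0$ of $F\cap S$. Extend it by $I$ to a basis of $F$, then by $J$ to a basis of $F\cup S$, then by $K$ to a basis of $M'$. The flat $\cl_{M'}(I\cup K)$ meets $\cl_{M'}(F\cup S)$ in $\cl_{M'}I$, which lies in $F$ and misses $\cl_{M'}I_0$. So it misses $S$, and $|I|+|K|\le n-\rk S$. This is the first inequality in
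$$\rk'F+\rk S\le\rk'(F\cap S)+\rk'(F\cup S)\le\rk'F+\rk'S\le\rk'F+\rk S,$$
and equality holds throughout.

Now let $M$ be modular, and let $G$ be a flat of $M'$ with basis $I$. The flat $S=\cl_MI$ spans $G$ in $M'$. So $\rk'(F\cap G)\ge\rk'(F\cap S)=\rk'F+\rk'G-\rk'(F\cup G)$ for every flat $F$ of $M'$.
\end{proof}

\begin{corollary}\label{cor:modular}
Suppose that $N$ is modular, or that $T$ is a modular flat of $M_i$ for every $i\ge2$. Then $\mu_1,\ldots,\mu_k$ have a proper amalgam.
\end{corollary}
\begin{proof}
Take $x$ in the support of $X$, and use the rank functions and closed sets from the proof of Theorem \ref{th:weights}. Put $\epsilon_i(A)=\rk_i(A\cap E_i)-\rk_0(A\cap T)$. We claim that for $i\ge2$ and closed $F,G$,
\begin{equation}\label{eq:sub}
\epsilon_i(F)+\epsilon_i(G)\ge\epsilon_i(F\cap G)+\epsilon_i(F\cup G).
\end{equation}
In the first case, $F\cap T$ and $G\cap T$ are flats of $M_x(\nu)$ by \eqref{eq:strong}. This matroid is modular by Lemma \ref{lemma:modular}, so the terms with $\rk_0$ cancel, and \eqref{eq:sub} is the submodularity of $\rk_i$.

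In the second case, Lemma \ref{lemma:modular} gives $\rk_iT=r_0$, so $\rk_i=\rk_0$ on subsets of $T$ by \eqref{eq:strong}. For closed $H$, the equality
$$\epsilon_i(H)=\rk_i((H\cap E_i)\cup Y)-\rk_iY$$
holds for $Y=H\cap T$, and also for $Y=T$ by Lemma \ref{lemma:modular}. By submodularity it holds for all $Y$ in between. With $Y=(F\cup G)\cap T$ it holds for $H=F,G,F\cap G$, and trivially for $H=F\cup G$. Now \eqref{eq:sub} again follows from the submodularity of $\rk_i$.

Since $\eta_x(A)=\rk_1(A\cap E_1)+\sum_{i\ge2}\epsilon_i(A)$, inequality \eqref{eq:sub} also holds for $\eta_x$. Let $P$ be the poset of non-empty closed sets with $\eta_x\le0$. If $P$ is not empty, choose $G\in P$ minimizing $\eta_x$. For $F\in P$ we have $\eta_x(F\cap G)\ge\eta_x(G)$, so $\eta_x(F\cup G)\le\eta_x(F)$. The closure of $F\cup G$ thus lies in $P$, and $P$ is contractible. By Lemma \ref{lemma:closure} and Theorem \ref{th:weights}, every weight of $X$ is $0$ or $1$. Theorem \ref{th:amalgam} applies.
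\end{proof}

Under additional hypotheses on $T$, the gluing of valuations along a modular flat also follows from the computation of foundations in \cite{BLWZ}.

\subsection{Limits of the criterion}
In Theorem \ref{th:amalgam}, a normalized proper amalgam satisfies $g_\mu(x)=\min_{y\ge x}\eta(y)$. In view of Corollary \ref{cor:strong}, one might expect that in the full generality of Definition \ref{def:tfp}, the cycle $X$ is positive exactly when this minimum is of the form $g_\mu$. Both implications are false.

\begin{example}\label{ex:limits}
(1) Let $N=U_{3,4}$, and let $M_1=M_2$ have the flats $\varnothing$, $\{1,2\}$, $\{3,4\}$, $T$. The non-empty sets with $\eta\le0$ are $\{1,2\}$ and $\{3,4\}$. So $X$ is a line of weight $-1$, as computed in \cite{ARau}. The direct sum of two copies of this example gives a plane of weight $1$. Yet $\zeta$ is not a rank function, since it vanishes on $\{1,2\}$ and $\{3,4\}$ but not on their union.

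(2) Let $k=3$, and let all the ground sets be $T=T'\sqcup T''$, with $|T'|=|T''|=6$. Take $\nu=U_{11,12}$ and $\mu_2=\mu_3=U_{5,6}\oplus U_{5,6}$, so that $g_\nu(z)-g_{\mu_2}(z)=\max(\min_{T'}z,\min_{T''}z)$. Let $L(\mu_1)\subset L(\nu)$ be the affine space of the points
$$z(x)=(x_1,x_1,x_2,x_2,x_3,x_3;\ x_1-1,x_1-1,x_2-1,x_2-1,x_3+1,x_3+1),$$
with $g_{\mu_1}(z(x))=x_1+x_2+x_3$. The underlying matroids satisfy the hypothesis of Corollary \ref{cor:strong}, because $T'$ and $T''$ span $M_1$. Put $h(x)=x_1+x_2+x_3-2\min x$, so that $h(x)\ge\max x$. Then
$$\eta(z(x))=\min\big(h(x),\ h(x-(2,2,0))+2\big)\ge\max x.$$
Let $\mu$ be the valuated matroid of rank one with $g_\mu(z)=\max_a(z_a-z(0)_a)$. We have shown that $\eta\ge g_\mu$ on $L(\mu_1)$. Passing from $z$ to the least point of $L(\mu_1)$ above it does not increase $\eta$, so $\eta\ge g_\mu$ everywhere. Equality holds on the line $L(\mu)$, and hence $\min_{y\ge z}\eta(y)=g_\mu(z)$.

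Now consider the point $z(1,1,0)$. By Lemma \ref{lemma:closure} we may restrict the germ of $\eta$ to the flats of $M_1$, which correspond to the subsets $A\subseteq\{1,2,3\}$. The germ equals $|A|-2$ if $3\in A$ or $\{1,2\}\subseteq A$, and $|A|$ otherwise. Our poset therefore has two contractible components, $\{\{3\},\{1,3\},\{2,3\}\}$ and $\{\{1,2\}\}$. Since $r=1$, the cycle $X$ contains a line of weight $-1$.
\end{example}

\section{Tropical graph correspondences}\label{sect:graphs}

In this section all matroids are simple, and we use the definitions of \cite{Mineev}, Section 5. A \textit{weak lattice map} $M\to M'$ is an order-preserving map $f$ between the lattices of flats with $\rk f(F)\le\rk F$, and with $f(F)\neq\varnothing$ for $F\neq\varnothing$. A weak map $p$ of ground sets induces the weak lattice map $\bar p(F)=\cl p(F)$.

A \textit{correspondence} from $M$ to $M'$ is a subcycle of $B(M)\times B(M')$. Correspondences are composed by the rule $\Gamma'\circ\Gamma=(\pi_{13})_*(\pi_{12}^*\Gamma\cdot\pi_{23}^*\Gamma')$. A strong map $p\colon M\to M'$ defines the morphism $p^*\colon B(M')\to B(M)$, $y\mapsto y\circ p$, with graph $\Gamma_p=\{(p^*y,y)\}$. Mineev's correspondence $\Gamma_f$ is defined for all weak lattice maps $f$, and equals $\Gamma_p$ when $f=\bar p$ with $p$ strong (\cite{Mineev}, Example 5.7(2)). So the next theorem shows that $f\mapsto\Gamma_f$ is not a functor.

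\begin{theorem}\label{th:nofunctor}
There is no functor $\Phi$ from weak lattice maps to correspondences such that $\Phi(M)=B(M)$ and $\Phi(\bar p)=\Gamma_p$ for all strong maps $p$. There is none even on the subcategory generated by the maps $\bar p$ with $p$ weak.
\end{theorem}
\begin{proof}
For a correspondence $\Gamma$, let $Z(\Gamma)$ be the push-forward of its three-dimensional part to the first factor. Let $p$ be strong, and put $j(y,z)=(p^*y,y,z)$. Then $\pi_{12}^*\Gamma_p$ is the image of $j$, and $\pi_{23}\circ j=\id$. The projection formula and functoriality of pullbacks (\cite{FRau}, Section 8) give $\pi_{12}^*\Gamma_p\cdot\pi_{23}^*\Gamma=j_*\Gamma$. Therefore
\begin{equation}\label{eq:Z}
Z(\Gamma\circ\Gamma_p)=(p^*)_*Z(\Gamma).
\end{equation}

Let $M=U_{4,6}$ on $\{1,\ldots,6\}$, and let $Q$ be the free matroid on $\{1,2,3\}$. Let $p$ fix $1$ and $2$, and send $3,4,5,6$ to $3$. Define a weak lattice map $f\colon M\to Q$ by $f(F)=p(F)$, except that the hyperplanes $\{3,4,5\}$ and $\{3,4,6\}$ go to $\{1,2,3\}$. Let $Q'$ be the free matroid on $\{3,4,5\}$. Let $f'\colon Q'\to Q$ preserve the bottom and the top, and send all other flats to $\{3\}$.

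Both maps lie in the stated subcategory. The map $f'$ is the composite of the maps induced by the inclusion $Q'\subset U_{3,5}$ and by $p$. To obtain $f$, add two points freely to each of the two exceptional hyperplanes of $M$, and extend $p$ by sending the points of each pair to $1$ and $2$. The extended map is weak, since all triples are still independent. Then $f$ is the composite of the maps induced by the inclusion of $M$ and by this extension.

Suppose that $\Phi$ exists, and put $Z=Z(\Phi(f))\subset B(M)$. Let $\iota_1$ and $\iota_2$ be the inclusions into $M$ of the free matroids on $\{1,2,3,4\}$ and $\{3,4,5,6\}$. Let $q\colon\{3,4,5,6\}\to Q'$ send $6$ to $5$ and fix the other elements. The maps $\iota_1$, $\iota_2$, $p\iota_1$ and $q$ are strong, since their sources are free. Directly from the definitions,
$$f\circ\bar\iota_1=\overline{p\iota_1},\qquad f\circ\bar\iota_2=f'\circ\bar q.$$
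By \eqref{eq:Z}, the push-forward of $Z$ to $\rr^{\{1,2,3,4\}}$ is the hyperplane $Z_1=\{x_3=x_4\}$ with weight $1$. Its push-forward $Z_2$ to $\rr^{\{3,4,5,6\}}$ is an integer multiple of the hyperplane $\{x_5=x_6\}$.

Put $\beta=-\min(x_3,x_4)$. For a three-dimensional cycle $Y$ in any of our three coordinate spaces, push the curve $\alpha\cdot(\alpha-\beta)\cdot Y$ forward to the $x_3$-axis. The result is the axis with some weight $u(Y)$. At every point of $B(M)$ the least coordinate occurs at least three times, so it occurs among any four coordinates. Thus the functions $\alpha$ of the three spaces agree on $B(M)$, and the projection formula gives
$$u(Z_1)=u(Z)=u(Z_2).$$

On $Z_1$ the function $\beta$ is linear, so $u(Z_1)=\deg Z_1=1$. On $\{x_5=x_6\}$, the divisors of $\alpha$ and $\beta$ are both Bergman fans, so both have degree $1$. Hence $u(Z_2)=0$, a contradiction.
\end{proof}

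The theorem does not decide how far functoriality extends beyond covering maps.

\begin{question}
Is $f\mapsto\Gamma_f$ a functor on some category of weak lattice maps which properly contains the covering maps?
\end{question}

\end{document}
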